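\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\nkd}{[n,k,d]_{q^m/q}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Nm}{N}

\title{A classification of linear rank-metric codes of large minimum distance}
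\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the $\F_{q^m}$-linear rank-metric codes of length $n$ and dimension at least $3$ whose minimum distance $d$ is within a constant of $\max(m,n)$, when $m$ is a large prime and $q$ exceeds a fixed power of $m$. Each of them is obtained by appending columns to a subcode of a Gabidulin or twisted Gabidulin code with the same minimum distance. In particular, the quasi-MRD intersecting codes in this range all come from the construction of Bartoli, Borello, Marino and Scotti. In dimension $2$ there is an additional, symplectic, family. In that case we obtain a Gabidulin code of minimum distance at least $2d-n$, and this value is optimal.
\end{abstract}

\maketitle

\section*{Introduction}

The first linear codes attaining the Singleton bound in the rank metric were found by Delsarte and Gabidulin \cite{Del,Gab}. Almost forty years later Sheekey \cite{She} obtained new ones by twisting them. Codes that are much shorter than the extension degree $m$ attain the bound generically \cite{NHRR}, but good codes of length close to $m$ are hard to find. This is true not only of MRD codes, but also of quasi-MRD codes \cite{CGLR}, near MRD codes \cite{MNT} and, in geometric language, linear sets with points of small weight \cite{BMZZ}.

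There are two elementary ways to produce such codes from an MRD code: take a subcode, or append columns to a generator matrix. Bartoli, Borello, Marino and Scotti \cite[Theorem 4.4]{BBMS} use the second to construct long rank-metric intersecting codes. They observe that many of their codes are quasi-MRD, and that few families of quasi-MRD codes are known. One would like to know whether other constructions are waiting to be found. We show that, for large minimum distance, there are none.

\medskip

Call $\C$ an \emph{extended subcode} of $\mathcal G$ if, up to equivalence, $\C$ is obtained by appending columns to a generator matrix of a subcode of $\mathcal G$. Gabidulin and twisted Gabidulin codes are always meant in the generalized sense.

\begin{maintheorem}
For every $t$ there is a constant $B$ with the following property. Let $m\geq B$ be a prime, let $q\geq m^B$, and let $\C$ be a nondegenerate $\nkd$ code with $d\geq\max(m,n)-t$.
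\begin{enumerate}
\item If $k\geq3$, then $\C$ is an extended subcode of a Gabidulin or twisted Gabidulin code of minimum distance exactly $d$.
\item If $k=2$, then $\C$ is an extended subcode of a Gabidulin code of minimum distance at least $2d-n$.
\end{enumerate}
\end{maintheorem}

Passing to an extended subcode cannot decrease the minimum distance, so part (1) is a complete classification. The value $2d-n$ in part (2) cannot be improved (Example \ref{ex:sharp}). There is no restriction on the characteristic.

\medskip

Earlier classifications concern MRD codes. They assume that $m$ is small, as in \cite{LoP}, or that the code is defined by linearized polynomials of small degree, as in the theory of exceptional scattered polynomials and exceptional MRD codes \cite{BZ,BZZ,Exc}. Here the Singleton defect is any constant, and small degree is part of the conclusion. Our main invariant is the growth of the sums of Galois conjugates of a code. It goes back to Overbeck \cite{Ove}, and it was used in \cite{HM,GZ,NPH} to recognize the known families. We prove that it determines the minimum distance up to $1$ when $k\geq 3$.

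As in Menichetti's work on semifields of prime dimension \cite{Men}, we split the extension $\F_{q^m}/\F_q$ and use a Lang--Weil estimate. The proof then has two stages. In the first, we show that the conjugates of $\C$ grow slowly in some cyclic order, since otherwise we can construct codewords of small rank. The intermediate object is a cut of small rank, a notion which also appears in the study of Dickson matrices \cite{Pep}. In the second stage, each codeword becomes a linear recurrence of bounded order. We show that the monodromy group of these recurrences is of linear or symplectic type, and read off the minimum distance from it.

Our hypothesis forces $|n-m|\leq t$. Hence we do not decide the existence of intersecting codes of length close to $2m$, a question raised in \cite{BBMS} and studied in \cite{BPZ}.

\bigskip

\noindent\textbf{Outline.} Section \ref{sec:back} introduces the excess of a code and the corresponding normal form. Section \ref{sec:geom} relates codewords of small rank to points of a variety. Sections \ref{sec:split} and \ref{sec:bound} contain the first stage of the proof, and Section \ref{sec:mono} contains the second. In Section \ref{sec:class} we prove the Main Theorem and draw its consequences.

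\section{Background}\label{sec:back}

Throughout, $m$ is a prime, $L=\F_{q^m}$, and $\sigma$ is a generator of $\mathrm{Gal}(L/\F_q)$. A \emph{general} point is a point of a suitable nonempty Zariski open set.

\subsection{Rank-metric codes}
The \emph{rank} of $x\in L^n$ is the $\F_q$-dimension of the span of its entries. An $\nkd$ \emph{code} is a $k$-dimensional subspace of $L^n$ in which the least rank of a nonzero vector is $d$. Equivalence is given by the action of $\GL(n,q)$.

We use the following standard facts. A $\sigma$-stable subspace of $L^n$ has a basis in $\F_q^n$. If $\rk(x)=r$, then $x,x^\sigma,\dots,x^{\sigma^{r-1}}$ is a basis of the span of all the conjugates of $x$. A code is \emph{nondegenerate} if and only if its conjugates span $L^n$.

\subsection{MRD codes}
Let $g\in L^n$ have rank $n$, and put $g_i=g^{\sigma^i}$. The \emph{Gabidulin} and \emph{twisted Gabidulin} codes of dimension $k<n$ are
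$$\langle g_0,\dots,g_{k-1}\rangle\qquad\text{and}\qquad\langle g_1,\dots,g_{k-1},\,g_k+\eta g_0\rangle,\quad \Nm_{L/\F_q}(\eta)\neq(-1)^{mk}.$$
Both have minimum distance $n-k+1$ \cite{Del,Gab,KG,She,LTZ}.

\subsection{The excess of a code}
Let $\C$ be nondegenerate and put $\C_j=\C+\C^\sigma+\dots+\C^{\sigma^{j-1}}$. The sequence $\dim\C_j$ increases strictly until it reaches $n$. It is concave, because $\C_j+\C_j^\sigma=\C_{j+1}$ and $\C_j\cap\C_j^\sigma\supseteq\C_{j-1}^\sigma$.

\begin{definition}
Put $\beta_\sigma(\C)=\max_{j\geq1}(\dim\C_j-j)$. The \emph{excess} of $\C$ is $\beta(\C)=\min_\sigma\beta_\sigma(\C)$.
\end{definition}

The next lemma is a version of the criterion in \cite{HM}.

\begin{lemma}\label{lem:over}
If $W\leq L^n$ and $\dim(W+W^\sigma)\leq\dim W+1$, then $W=\R\oplus\langle g_0\rangle\oplus\dots\oplus\langle g_{s-1}\rangle$ for a $\sigma$-stable $\R$, a vector $g$ with conjugates $g_i=g^{\sigma^i}$, and some $s\geq0$.
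\end{lemma}

\begin{proof}
We may assume $W\neq W^\sigma$. Then $W'=W\cap W^{\sigma^{-1}}$ is a hyperplane of $W$, and $W'+W'^\sigma\subseteq W$. If $W'$ is $\sigma$-stable, take $\R=W'$. Otherwise $W=W'+W'^\sigma$, and we apply induction to $W'$.
\end{proof}

\begin{proposition}\label{prop:normal}
Let $\C$ be a nondegenerate $\nkd$ code with $k\geq2$, let $\beta=\beta_\sigma(\C)$, and assume $d>3\beta$. Up to equivalence, there are integers $\delta\geq k-1$ and $\rho\geq0$ with $\delta+\rho=\beta$, and a vector $g\in L^{n-\rho}\times\{0\}$ of rank $n-\rho$, such that for $\R=\{0\}\times L^\rho$ we have
\begin{equation}\label{eq:normal}
\C\subseteq\R\oplus\langle g_0,\dots,g_\delta\rangle,\qquad\C\cap\R=0,\qquad\C_j=\R\oplus\langle g_0,\dots,g_{j+\delta-1}\rangle\quad(j\geq\beta).
\end{equation}
In particular, $\C$ is an extended subcode of a Gabidulin code of minimum distance $n-\beta$.
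\end{proposition}

\begin{proof}
Let $j_0\geq 1$ be least with $\dim\C_{j_0+1}\leq\dim\C_{j_0}+1$. By concavity, $\beta=\dim\C_{j_0}-j_0\geq j_0$. Apply Lemma \ref{lem:over} to $\C_{j_0}$, and put $\rho=\dim\R\leq 2\beta$ and $\delta=s-j_0$. After an equivalence $\R=\{0\}\times L^\rho$, and we may replace the last $\rho$ entries of $g$ by zeros. Nondegeneracy gives $\rk(g)=n-\rho>s+j_0$. Hence
$$\C\subseteq\bigcap_{0\leq i<j_0}\C_{j_0}^{\sigma^{-i}}=\R\oplus\langle g_0,\dots,g_\delta\rangle.$$
Since $\rho<d$, we have $\C\cap\R=0$, and so $\delta\geq k-1$. The formula for $\C_j$ follows from the one for $\C_{j_0}$.
\end{proof}

Thus a small excess gives $d\geq n-\beta(\C)$. The rest of the paper proves a converse.

\section{A geometric interpretation}\label{sec:geom}

Let $\A\subseteq L^n$ be an affine subspace of dimension $r\geq 1$. For $i\in\Z/m$, let $\A_i$ be $\A^{\sigma^i}$, regarded as an affine space over $\overline L$. We choose coordinates on $\A$ and use their conjugates on the $\A_i$. The product $\prod_i\A_i$ is obtained from the affine $\F_q$-space $\A$ by extending scalars. The corresponding Frobenius map $F$ raises coordinates to the $q$-th power and permutes the factors cyclically. Its fixed points are the tuples $(c^{\sigma^i})_i$ with $c\in\A$, and $F^m$ is the usual Frobenius map over $L$. Put
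$$Z_N=\Big\{w\in\prod_i\A_i:\ \dim\langle w_0,\dots,w_{m-1}\rangle\leq n-N\Big\}.$$
This set is $F$-stable and is defined by minors, which have degree at most $1$ in each $w_i$. Its $F$-fixed points correspond to the vectors of $\A$ of rank at most $n-N$.

The following proposition allows us to treat the $w_i$ as independent variables.

\begin{proposition}\label{prop:descent}
For all $r,\ell,b$ there is $B$ such that the following holds for $m\geq B$ and $q\geq m^B$. Suppose that $\A$ contains no vector of rank at most $n-N$. Then more than half of the $\ell$-tuples $(P_1,\dots,P_\ell)$ of intervals of length $b$ in $\{0,\dots,m-1\}$ have these properties. The $P_j$ are disjoint, and there are nonzero polynomials $f_1,\dots,f_\ell$ over $L$ such that
\begin{enumerate}
\item $f_j$ does not involve the $w_i$ with $i\in\bigcup_{j'\neq j}P_{j'}$;
\item $f_1\cdots f_\ell$ vanishes on $Z_N(L')$ for arbitrarily large finite extensions $L'$ of $L$.
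\end{enumerate}
\end{proposition}

\begin{proof}
The constants $C$ below depend only on $r,\ell,b$. Put $e_0=r\ell b$. The \emph{strata} of a closed set are the members of the smallest family that contains its irreducible components and, with any two members, the components of their intersection. The strata of $Z_N$ are finite in number and are permuted by $F$. Every point of $Z_N$ lies in a unique minimal stratum.

Consider a set defined by equations of degree at most $\Delta\geq2$. Its components of codimension $e$ have total degree at most $\Delta^e$, by B\'ezout's inequality \cite{Hei}. Every other stratum is a component of the intersection of two strata of smaller codimension. By induction, the strata of codimension at most $e_0$ have total degree at most $\Delta^C$. We apply this twice.

First, the strata of $Z_N$ of codimension at most $e_0$ have degree at most $m^C$. By \cite[Theorem 7.1]{CM}, an absolutely irreducible affine $\F_q$-variety of dimension $a>0$ and degree $D$ has at least $q^a-D^2q^{a-1/2}-5D^{13/3}q^{a-1}$ rational points, provided that $q>2(a+1)D^2$. Since $Z_N$ has no $F$-fixed point, none of these strata is $F$-stable.

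Second, say that a set $I$ of coordinates \emph{controls} a stratum if the remaining coordinates are algebraically independent on it. Take geometric generic fibres over the remaining coordinates. The fibres of distinct controlled strata have no common component, and their components are strata of the fibre of $Z_N$. That fibre is defined in degree at most $|I|$. So a set of at most $e_0$ coordinates controls at most $C$ strata.

Let $X$ be an $F^m$-stable stratum of codimension $e\leq e_0$. It has $m$ distinct conjugates under $F$, as $m$ is prime; in particular $e\geq 1$. Let $\Gamma_X$ be a smallest set of coordinates that are algebraically dependent on $X$. The controlling $e$-sets are the bases of the dual of the algebraic matroid of $X$. In that dual matroid the complement of each proper flat has at least $|\Gamma_X|$ elements, so there are at least $|\Gamma_X|^e$ ordered bases. Summing over the conjugates of $X$ gives $m|\Gamma_X|^e\leq C(rm)^e$. Hence $|\Gamma_X|=o(m)$, uniformly in $X$.

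Let $I_j$ be the set of coordinates of the $w_i$ with $i\in\bigcup_{j'\neq j}P_{j'}$. Call a tuple \emph{bad} if some $F^m$-stable stratum $X$ is controlled by every $I_j$. Then $\Gamma_X$ contains a coordinate indexed in some $P_j$. Given $j$ and the other intervals, there are at most $C$ choices for $X$, and then $o(m)$ choices for $P_j$. So all but $o(m^\ell)$ tuples are disjoint and not bad.

For such a tuple, each $F^m$-stable stratum is annihilated by a nonzero polynomial over $L$ which avoids some $I_j$. Taking products, we get the $f_j$. Let $[L':L]$ be a prime larger than the number of strata. The minimal stratum through an $L'$-point is stable under $F^{m[L':L]}$, hence under $F^m$. This proves (2).
\end{proof}

\section{Split systems}\label{sec:split}

In this section $K$ is any infinite field. We study the objects obtained from two-dimensional codes by splitting the field extension.

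\begin{definition}
A \emph{system} on a finite set $J$ is a subspace $\Pi\leq(K^2)^J$. For $S\subseteq J$, let $\Pi_S$ be the subspace of vectors supported in $S$, and put $\phi(S)=|S|-\dim\Pi_S$. The \emph{defect} of $\Pi$ is $\phi(J)$. For $B\subseteq J$ and $\mu\in K^B$, put
$$\Pi(\mu)=\{v\in\Pi:\ v_i\in K\cdot(1,\mu_i)\text{ for all }i\in B\}.$$
We call $\Pi$ \emph{uniform} if all the projections $\Pi\to(K^2)^S$ have maximal rank. We call it \emph{$N$-flexible} if for every finite $\Omega\subset K$ there is $\mu\in(K\setminus\Omega)^J$ with $\dim\Pi(\mu)\geq N$.
\end{definition}

The function $\phi$ is submodular, and adding one element changes it by at most $1$. Uniformity means that $\phi(S)=\min(|S|,\phi(J)+|J\setminus S|)$. It is inherited by $\Pi_S$, by projections, and by the orthogonal complement $\Pi^\perp$ for the form $\sum_i\det(u_i,v_i)$. Rado's theorem on independent transversals \cite{Rad}, applied to the spaces of linear forms in $v_i$, gives
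\begin{equation}\label{eq:rado}
\dim\Pi(\mu)=|J\setminus B|-\min\{\phi(S):S\supseteq J\setminus B\}\qquad\text{for general }\mu\in K^B.
\end{equation}
For a uniform system this equals $\max(0,\dim\Pi-|B|)$.

Our aim is to show that large uniform systems are flexible. We first show how to find uniform systems, by an argument familiar from the theory of tangles \cite{RS}.

\begin{lemma}\label{lem:uniform}
Let $\ell\geq2\kappa$, $s\geq\ell$ and $|J|>3s$. Suppose that $\phi\geq-\kappa$, that $\phi(J)\leq\kappa$, and that every $S$ with $\phi(S)\leq\kappa+\ell$ satisfies $|S|\leq s$ or $|J\setminus S|\leq s$. Then all but a fraction $2\ell s/|J|$ of the $\ell$-tuples in $J$ form an $\ell$-set $I$ with the following property. For general $\mu\in K^{J\setminus I}$, the projection of $\Pi(\mu)$ to $I$ is uniform, with defect at most $2\kappa$ in absolute value.
\end{lemma}

\begin{proof}
Call a set \emph{small} if it has at most $s$ elements. Put $\phi_0(S)=\phi(S)$ and $\phi_1(S)=\phi(J\setminus S)$. For $|X|\leq\ell$, let $\psi_a(X)\leq\kappa+|X|$ be the minimum of $\phi_a$ over the small sets containing $X$. By submodularity, the union of two minimizers has value at most $\psi_a(X)$. It is then small by hypothesis. So there is a largest minimizer $S_a(X)$. For $|X|<\ell$, adding an element outside $S_a(X)$ to $X$ increases $\psi_a$. Adding any element increases it by at most $1$, again by the hypothesis.

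Choose each entry of the tuple outside $S_0(X)\cup S_1(X)$, where $X$ is the set of earlier entries. This excludes a fraction at most $2\ell s/|J|$ of the tuples. With $b_a=\psi_a(\varnothing)\in[-\kappa,\kappa]$, we get $\psi_a(X)=b_a+|X|$ for $X=I$, hence for all $X\subseteq I$. In particular, $S_a(\varnothing)$ is disjoint from $I$. It follows that
$$\min\{\phi(S):S\cap I=X\}=\min(b_0+|X|,\ b_1+|I\setminus X|).$$
Indeed, a minimizer on the left is small or has small complement, and the sets $S_0(\varnothing)\cup X$ and $J\setminus(S_1(\varnothing)\cup(I\setminus X))$ give the upper bound. Now apply \eqref{eq:rado} to $\Pi_{(J\setminus I)\cup X}$. It shows that the function $\phi$ of the projection is $X\mapsto\min(|X|,\,b_1-b_0+|I\setminus X|)$.
\end{proof}

\begin{lemma}\label{lem:degree}
Let $H$ be a uniform system of dimension $h\geq4$. If a nonzero homogeneous polynomial $P$ on $H$ vanishes on $\{v_i=0\}$ for every $i\in\Sigma$, then $\deg P\geq\min(|\Sigma|,h-2)$.
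\end{lemma}

\begin{proof}
We may assume $2\leq|\Sigma|\leq h-2$. For general $\mu\in K^\Sigma$, the space $H(\mu)$ has dimension $h-|\Sigma|$ by \eqref{eq:rado}. Likewise, for distinct $i,j\in\Sigma$ its subspace $v_i=v_j=0$ has codimension $2$. So the conditions $v_i=0$, $i\in\Sigma$, define distinct hyperplanes of $H(\mu)$. A general vector of $H(\mu)$ determines $\mu$, so the union of the $H(\mu)$ is dense in $H$. Thus $P$ restricts to a nonzero polynomial on $H(\mu)$ which vanishes on $|\Sigma|$ hyperplanes.
\end{proof}

For $x\in K^B$ and $v\in(K^2)^B$, we write $xv=(x_iv_i)_i$.

\begin{lemma}\label{lem:rigid}
Let $H\subseteq E$ be uniform systems on $B$, with defects at most $b$ in absolute value, and let $c$ be the defect of $H$. Let $e$ and $e'$ be the dimensions, for general $v\in H$, of
$$X(v)=\{x\in K^B:xv\in E\}\qquad\text{and}\qquad Y(v)=\{y\in K^B:yv\in E^\perp\}.$$
Assume that both $e$ and $e'$ lie between $\max(2,\,c+4-e-e')$ and $b$. If $|B|$ is large enough in terms of $b$ and $N$, then $H$ is $N$-flexible.
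\end{lemma}

\begin{proof}
\emph{Step 1: one of the two families has small degree.} Put $h=\dim H=|B|-c$. The map $E\to K^B$, $u\mapsto(\det(v_i,u_i))_i$, is a matrix of linear forms in $v$. Its kernel is $X(v)v$ and its left kernel is $Y(v)$, so its rank is
\begin{equation}\label{eq:rank}
\dim E-e=|B|-e'.
\end{equation}
Let $(P_I)_{|I|=e}$ be coprime homogeneous Pl\"ucker coordinates of $X(v)$, of degree $p$. Then $\widetilde P=\sum_IP_I\bigwedge_{i\in I}v_i$ is a Pl\"ucker vector of the kernel, with coprime entries of degree $p+e$. The matrix of minors of size $|B|-e'$ has rank one. By Gauss's lemma, the minors omitting the rows in $I$ are, up to sign, the coordinates of $Q_I\widetilde P$. Here $(Q_I)_{|I|=e'}$ are polynomial Pl\"ucker coordinates of $Y(v)$, not necessarily coprime. Their degree $p'$ satisfies
\begin{equation}\label{eq:degrees}
p+p'=|B|-e-e'.
\end{equation}

Row $i$ vanishes on the subspace $\{v_i=0\}$. Let $B_1$ be the set of $i$ such that all the $Q_I$ with $i\notin I$ vanish on this subspace. For $i\notin B_1$, the vector $\widetilde P$ vanishes on it, hence so do all the $P_I$ with $i\notin I$. Suppose that $p,p'<h-2$. Lemma \ref{lem:degree} then gives $p'\geq|B_1|-e'$ and $p\geq|B\setminus B_1|-e$. If $B_1=\varnothing$, the first inequality is strict. Otherwise the second is strict: $X(v)$ contains the all-one vector, so $P_I\neq0$ for some $I$ meeting $B_1$. Both cases contradict \eqref{eq:degrees}. Therefore
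$$\min(p,p')\leq c+2-e-e'\leq\min(e,e')-2.$$

\emph{Step 2: two constant multipliers.} Let $Z(v)$ be the family of smaller degree, and let $E'$ be $E$ or $E^\perp$ accordingly. Fix a general $v$. On the line joining $v$ to a general $v'$, the family defines a subbundle of a trivial bundle whose rank and degree add up to at least $2$. By Riemann--Roch it has two independent sections, and these are constant vectors. So the map
$$\Theta_{v'}:Z(v)\to(K^2)^B/E',\qquad y\mapsto yv',$$
has two independent vectors $y,z$ in its kernel. The rank of $\Theta_{v'}$ is maximal in the linear space $\{\Theta_u:u\in H\}$. Hence every $\Theta_u$ maps $\ker\Theta_{v'}$ into the image of $\Theta_{v'}$ \cite{Fla}. Thus $E'$ has codimension at most $b$ in $E'+yH+zH$.

Let $w\in\langle y,z\rangle$ be nonzero, with zero set $T$. Since $0\neq wv\in E'$, uniformity gives $\dim E'_{B\setminus T}=\dim E'-2|T|>0$. Hence $2|B\setminus T|>|B|-b$, and so $\dim wH\geq|B|-b$. Therefore
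$$|B|-2b\leq\dim(wH\cap E')\leq|B|+b-2|T|,$$
and $|T|\leq2b$. So $x=z/y$ is defined outside at most $2b$ positions, and takes each value at most $2b$ times.

\emph{Step 3: a geometric progression.} Consider the tuples $(v^0,\dots,v^{N-1})\in H^N$ that vanish at the zeros of $y$ and satisfy $yv^{a+1}=zv^a$. Then $v^a=x^av^0$. Counting equations, the vectors $v^0$ form a space of dimension at least $|B|-7Nb$. As long as this space has a projection of rank one to some position, pass to the kernel of that projection. After $j$ steps its dimension is at least $|B|-7Nb-j$, and at most $\max(0,|B|+b-2j)$ by uniformity. So the process stops within $8Nb$ steps.

All projections of the final space have rank $0$ or $2$. Thus a general $v^0$ in it lies in $H(\mu)$ for some $\mu$ with entries outside a given finite set. Its support has more than $2bN$ elements, so $x$ takes at least $N$ values on it. Hence $v^0,\dots,v^{N-1}\in H(\mu)$ are independent.
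\end{proof}

\begin{theorem}\label{thm:flex}
For all $N,\kappa\geq0$ there is $\ell(N,\kappa)$, independent of $K$, such that every uniform system on at least $\ell(N,\kappa)$ positions, with defect at most $\kappa$ in absolute value, is $N$-flexible.
\end{theorem}

\begin{proof}
We use induction on $N$, the case $N=0$ being trivial. Put
$$\kappa'=\kappa+N,\qquad\ell'=\max(2\kappa',\ell(N-1,2\kappa')),\qquad\lambda=\kappa'+\ell',\qquad s=4\lambda+4.$$
Let $\Pi$ be uniform of defect $\kappa_0$ on a large set $J$, with $|\kappa_0|\leq\kappa$. Suppose that flexibility fails for the set $\Omega$. Write $J=B\sqcup J'$ with $|J'|=3\ell's+1$. The system $H=\Pi_B$ is uniform of defect $c=|J'|+\kappa_0$. Take a general $v\in H$, and define $\mu\in(K\setminus\Omega)^B$ by $v\in H(\mu)$. Let $\Pi'$ be the projection of $\Pi(\mu)$ to $J'$, with associated function $\phi'$. For all $\mu'\in(K\setminus\Omega)^{J'}$ we have
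\begin{equation}\label{eq:sum}
\dim H(\mu)+\dim\Pi'(\mu')=\dim\Pi(\mu,\mu')<N.
\end{equation}
Hence $\phi'\geq-N$ by \eqref{eq:rado}. Also $\phi'(J')\leq\kappa'$, because $\dim\Pi(\mu)\geq|J'|-\kappa_0$.

If Lemma \ref{lem:uniform} applied to $\Pi'$, with parameters $\kappa',\ell',s$, induction would give a $\mu'$ as above with $\dim\Pi'(\mu')\geq N-1$. As $v\in H(\mu)$, this contradicts \eqref{eq:sum}. So there is a partition $J'=S\sqcup S'$ with $|S|,|S'|>s$ and $\phi'(S)\leq\lambda$.

Let $E\supseteq H$ be the projection of $\Pi_{B\cup S}$ to $B$. This projection is injective, and $E$ is uniform of dimension $|B|+|S|-|S'|-\kappa_0$. There are only finitely many possible $E$, so we may assume that $v$ was general for all of them. In the notation of Lemma \ref{lem:rigid}, and using \eqref{eq:rank},
$$e=\dim E(\mu)\geq\dim\Pi'_S\geq|S|-\lambda,\qquad e'=e+|S'|-|S|+\kappa_0\geq|S'|+\kappa_0-\lambda.$$
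Thus $c+4-e-e'\leq2\lambda+4\leq\min(e,e')$. Moreover $e<N+2|J'|$, so $e$, $e'$ and the two defects are bounded independently of $|B|$. By Lemma \ref{lem:rigid}, $H$ is $N$-flexible. Hence so is $\Pi$, a contradiction.
\end{proof}

\section{A first bound on the excess}\label{sec:bound}

The previous section will provide a large set of conjugates with a small span. The next lemma turns such a set into an arithmetic progression.

\begin{lemma}\label{lem:progression}
For all $\lambda$ and $\epsilon>0$ there is $D$ such that the following holds for all large primes $m$. Let $\phi$ be a translation-invariant submodular function on the subsets of $\Z/m$, with nonnegative integer values. Suppose that $\phi(S)\leq\lambda$ for some $S$ of density in $[\epsilon,1-\epsilon]$. Then there is $r\neq0$ such that $\phi\leq D$ on all progressions of difference $r$.
\end{lemma}

\begin{proof}
We may assume $\epsilon\leq1/5$. After replacing $\epsilon$ by $\epsilon^2/2$ at most $\lambda$ times, we may also assume that $\phi$ has the same minimum over the densities in $[\epsilon,1-\epsilon]$ as over those in $[\epsilon^2/2,1-\epsilon^2/2]$. For a set $S$ of density $\alpha$, let $f$ be its indicator function, and let $\theta=|\hat f(a)|>0$ be the largest modulus of a nontrivial normalized Fourier coefficient. Among the minimizers with $\alpha\in[\epsilon,1-\epsilon]$, choose $S$ with $\theta/(\alpha(1-\alpha))$ maximal. We claim that $\theta$ is bounded below in terms of $\epsilon$.

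For this claim we may pass to complements and assume $\alpha\geq1/2$. Let $\alpha_x$ be the density of $S_x=S\cap(S+x)$. By Parseval, the mean of $(\alpha_x-\alpha^2)^2$ is at most $\theta^2$. So all but a fraction $O_\epsilon(\theta^2)$ of the $x$ are \emph{typical}, meaning that $|\alpha_x-\alpha^2|\leq\epsilon^2/16$. For typical $x$, the density of $S_x$ lies in $[\epsilon,1-\epsilon]$, and that of $S\cup(S+x)$ is at most $1-\epsilon^2/2$. By submodularity $S_x$ is again a minimizer. The choice of $S$ gives
$$|\widehat{1_{S_x}}(a)|\leq\theta\,\frac{\alpha_x(1-\alpha_x)}{\alpha(1-\alpha)}\leq\theta\big((2-\epsilon)\alpha+\epsilon/8\big).$$
Let $M=\lceil2/\epsilon\rceil$. The Fej\'er kernel $\nu(x)=\sum_{|j|<M}(1-|j|/M)e^{2\pi ijax/m}$ has mean $1$ and values in $[0,M]$. The mean of $\nu(x)\widehat{1_{S_x}}(a)$ is
$$\sum_{|j|<M}\Big(1-\frac{|j|}M\Big)\hat f(ja)\hat f((1-j)a)=\Big(2-\frac1M\Big)\alpha\hat f(a)+O_\epsilon(\theta^2).$$
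Comparing the two displays gives $\epsilon\theta/8\leq O_\epsilon(\theta^2)$, which proves the claim.

Average the translates of $f$ with the weights $1+\cos(2\pi ax/m)$. The result has the form $h(y)=\alpha+\theta\cos(2\pi ay/m+\vartheta)$. By convexity of the Lov\'asz extension \cite{Lov},
$$\int_0^1\phi(\{h>s\})\,ds\leq\phi(S)\leq\lambda.$$
So $\phi(\{h>s\})\leq\lambda/\theta$ for some $s$ with $|s-\alpha|\leq\theta/2$. This level set is a progression of difference $r=a^{-1}$, of length between $m/4$ and $3m/4$. By submodularity, the value of $\phi$ on a progression of difference $r$ is a concave function of its length. It is nonnegative, so it never exceeds $4\lambda/\theta$.
\end{proof}

\begin{proposition}\label{prop:bounded}
Under the hypotheses of the Main Theorem, with $k\geq2$ and $B$ large enough, $\beta(\C)$ is bounded in terms of $t$.
\end{proposition}

\begin{proof}
Note that $|n-m|\leq t$ and $k\leq n-d+1\leq t+1$. First let $\C=\langle c_1,c_2\rangle$. Consider the system
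$$\Pi=\big\{\big(u\cdot c_1^{\sigma^i},\,u\cdot c_2^{\sigma^i}\big)_{i\in\Z/m}:u\in K^n\big\},$$
over any infinite extension $K$ of $L$. It has dimension $n$, and its function $\phi$ is translation-invariant and independent of $K$. Take $\A=c_2+Lc_1$, with $w_i=c_2^{\sigma^i}-\mu_ic_1^{\sigma^i}$. Then $Z_{t+1}=\{\mu:\dim\Pi(\mu)>t\}$, and this set has no $F$-fixed point. In particular it is a proper closed subset, so $\phi\geq-t$ by \eqref{eq:rado}.

Put $\ell=\max(2t,\ell(t+1,2t))$ and $s=\lfloor m/(5\ell)\rfloor$, and suppose that Lemma \ref{lem:uniform} applies with $\kappa=t$. Then some $\ell$-set $I$ satisfies the conclusions of both that lemma and Proposition \ref{prop:descent}, with $b=1$. Let $K$ be the rational function field $L(\mu_i:i\notin I)$. Each $f_j$ is a nonzero polynomial in one variable over $K$. Theorem \ref{thm:flex} gives values $\mu_i\in K$, $i\in I$, with $\dim\Pi(\mu)>t$ and all $f_j\neq0$. Specializing the indeterminates in a large finite field, we contradict Proposition \ref{prop:descent}.

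Hence $\phi(S)\leq t+\ell$ for some $S$ with $s<|S|<m-s$. Apply Lemma \ref{lem:progression} to $\phi+t$. For a progression $P$ of difference $r$, the complement $P^c$ is again such a progression, so
$$\dim\sum_{i\in P}\C^{\sigma^i}=n-\dim\Pi_{P^c}=|P|+n-m+\phi(P^c)\leq|P|+D.$$
Thus $\beta_{\sigma^r}(\C)\leq D$.

For general $k$, fix a nonzero $c_1\in\C$. The previous case applies to each two-dimensional subcode through $c_1$, after deleting its degenerate coordinates, and assigns to it one of the $m-1$ generators. The space $\C/\langle c_1\rangle$ is not a union of $m-1$ proper subspaces. So there are a generator $\sigma$ and a basis $c_1,\dots,c_k$ with $\beta_\sigma(\langle c_1,c_l\rangle)\leq D$ for all $l\geq2$. For $j\leq m$, the first $j$ conjugates of $c_1$ span a space of dimension at least $j-t$. Therefore $\dim\C_j\leq j+(k-1)(D+t)$.
\end{proof}

\section{The monodromy of a code}\label{sec:mono}

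From now on $\C$ is as in Proposition \ref{prop:bounded}. We choose $\sigma$ with $\beta_\sigma(\C)=\beta(\C)=\beta$, take $m$ large in terms of $t$, and put $\C$ in the form \eqref{eq:normal}. We work over $K=\overline L$.

\subsection{Codewords as recurrences}
Let $\A$ be the affine space of codewords whose coefficient of $g_\delta$ is $1$. By \eqref{eq:normal} it is nonempty, and the coefficient of $g_0$ does not vanish identically on it. Let $\A_i^\circ\subseteq\A_i$ be the open set where the coefficient of $g_i$ is nonzero.

Put $\gamma=m-n+\rho$. Let $b_0\in L^\gamma$ list a basis of the orthogonal complement of the entries of $g$ for the trace form, and put $b_i=b_0^{\sigma^i}$. The $b_i$ span $K^\gamma$. A linear form $u$ on $K^n$ is given by its restriction $a\in K^\rho$ to $\R$ and by the values $z_i=u(g_i)$, subject only to $\sum_{i\in\Z/m}z_ib_i=0$.

For $w_i\in\A_i^\circ$, the equation $u(w_i)=0$ expresses $z_{i+\delta}$ in terms of $z_i,\dots,z_{i+\delta-1}$ and $a$. It defines an invertible map of the \emph{state space} $V=K^\delta\oplus K^\rho\oplus K^\gamma$, namely
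$$M_i(w_i):(z_i,\dots,z_{i+\delta-1};\,a;\,s)\longmapsto(z_{i+1},\dots,z_{i+\delta};\,a;\,s+z_ib_i).$$
The \emph{monodromy} is $M(w)=M_{m-1}(w_{m-1})\cdots M_0(w_0)$. Its fixed vectors, modulo $K^\gamma$, correspond to the forms that annihilate all the $w_i$. Therefore
\begin{equation}\label{eq:mono}
n-\dim\langle w_0,\dots,w_{m-1}\rangle=\beta-\rk(M(w)-1).
\end{equation}

Let $X=\{a=0\}\leq V$, and let $Y\leq V^*$ be the annihilator of $K^\gamma$. All the $M_i(w_i)$ lie in the group $\mH$ of invertible elements of $1+X\otimes Y$. Let $\mH^1\leq\mH$ be the subgroup of determinant $1$.

Fix a codeword $c\in\A_0^\circ$. We use the maps $M_i(c^{\sigma^i})$, $i\in\Z$, to identify the state spaces at all times with the one at time $0$. Let $e_i\in X$ be the vector whose state at time $i+1$ is $(0,\dots,0,1;0;0)$. The differences $w_i-c^{\sigma^i}$, $w_i\in\A_i$, are linear forms in the state at time $i$. They form a subspace $Y_i\leq Y$ of dimension $k-1$, and $Y_i\cap X^\perp=0$ because $\C\cap\R=0$. With these identifications, $M_i(w_i)$ becomes $u_i=1-e_i\otimes(w_i-c^{\sigma^i})$. So $\A_i^\circ$ is identified with the connected group
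$$U_i=(1+e_i\otimes Y_i)\cap\GL(V),\qquad\text{and}\qquad M(w)=M^0u_{m-1}\cdots u_0,$$
where $M^0$ is the monodromy of $(c^{\sigma^i})_i$. Extend $\sigma$ to $K$. The semilinear map $M_0(c)^{-1}\circ\sigma$ carries $e_i,Y_i,U_i$ to $e_{i+1},Y_{i+1},U_{i+1}$; we call it the \emph{shift}.

Let $G$ be the closed group generated by all the $U_i$. It is connected and defined over $L$.

\begin{lemma}\label{lem:dense}
There is $b\leq(\dim V)^2$ such that $U_{i+b-1}\cdots U_i$ is dense in $G$ for every $i$.
\end{lemma}

\begin{proof}
The closure $\Sigma_{i,b}$ of this product in $\GL(V)$ is irreducible. By the shift, its dimension depends only on $b$. Choose $b$ such that the dimensions for $b$ and $b+1$ agree. Then $\Sigma_{i,b}=\Sigma_{i,b+1}=\Sigma_{i+1,b}$ for all $i$. This common set is stable under left multiplication by every $U_i$, so it is $G$.
\end{proof}

\begin{lemma}\label{lem:orbit}
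The $Y_i$ span $Y$, and each orbit $Ge_i$ is dense in $X$.
\end{lemma}

\begin{proof}
Suppose that $v\in V$ is annihilated by $Y_i,\dots,Y_{i+\beta-1}$. The successive states of $v$ define a linear form on $\C_\beta^{\sigma^i}$. This form vanishes on each of the summands $\C^{\sigma^i},\dots,\C^{\sigma^{i+\beta-1}}$. By \eqref{eq:normal}, $v\in K^\gamma$. So any $\beta$ consecutive $Y_i$ span $Y$.

Next, the $e_i$ span $X$. Take a linear form on $X$ that vanishes on all of them, and let $\theta$ be its restriction to $K^\gamma$. Written in terms of the state at any time, the form has last $z$-coefficient zero. By the formula for $M_i$, its $z$-coefficients at time $i$ are then $\theta(b_i),\dots,\theta(b_{i+\delta-1})$. Hence $\theta(b_i)=0$ for all $i$, and the form is zero.

Let $X_i$ be the span of $Ge_i$. Suppose that $Y_j$ does not annihilate $X_i$. Applying $U_j$, we see that $\overline{Ge_i}$ is stable under translation by $Ke_j$, hence by $X_j$. Since $\dim X_i=\dim X_j$, we get $\overline{Ge_i}=X_i=X_j$. By the shift, the supposition depends only on $j-i$. By the first paragraph, it holds for at least one of any $\beta$ consecutive values of $j-i$. These values generate a group $r\Z$ with $1\leq r\leq\beta$. If $r=1$, all the $X_i$ coincide, so they equal $X$ and we are done.

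Suppose $r>1$, and put $N=\beta+1$. The space $\C_{Nr}$ has dimension $Nr+\beta$. For each $i$ with $-1\leq i<Nr$ and $r\nmid i$, define a form on it as follows. Put $a=0$, put $z_j=0$ for $j<i+\delta$, put $z_{i+\delta}=1$, and continue with the states of $e_i$. These $N(r-1)+1$ forms are independent. They annihilate $\C^{\sigma^j}$ whenever $0\leq j<Nr$ and $r\mid j$. This is clear for $j<i$, and for $j>i$ it holds because $Y_j$ annihilates $e_i$. Hence
$$\dim\big(\C+\C^{\sigma^r}+\dots+\C^{\sigma^{(N-1)r}}\big)\leq N+\beta-1.$$
For the generator $\sigma^r$, the sequence $\dim\C_j-j$ is concave, positive at $j=1$, and nondecreasing up to $j=N$. Its value at $N$ is at most $\beta-1<N$, so it has reached its maximum by then. Thus $\beta_{\sigma^r}(\C)<\beta$, contrary to the choice of $\sigma$.
\end{proof}

\subsection{The two types}
The following dichotomy is modelled on McLaughlin's theorem on groups generated by transvections \cite{McL}. Our group need not be irreducible, so we give a direct proof.

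\begin{proposition}\label{prop:types}
One of the following holds.
\begin{enumerate}
\item (\emph{Linear type.}) $G\supseteq\mH^1$, and $G=\mH$ if $\delta=1$.
\item (\emph{Symplectic type.}) $k=2$, and there are a subspace $Y'\leq X^\perp$ and a linear map $J:X\to Y$, both defined over $L$, with $Y=JX\oplus Y'$. The form $(Jx)(x')$ on $X$ is alternating and nonzero, and $G$ contains $1+X\otimes Y'$ and all the maps $1+\tau\,x\otimes Jx$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal P\subseteq X\times Y$ be the set of pairs such that $G$ contains every invertible $1+\tau\,x\otimes y$. It is closed and $G$-stable. Multiplying two such maps with the same $x$, we see that $Y(x)=\{y:(x,y)\in\mathcal P\}$ is a subspace. Put $e=e_0$, so that $Y_0\subseteq Y(e)$.

The span of the $Y(x)$, $x\in Ge$, is $G$-stable and does not annihilate $X$. By Lemma \ref{lem:orbit} it annihilates no $e_j$. Applying $U_j$, we see that it contains $Y_j$. So this span is $Y$.

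For $(x,y),(x',y')\in\mathcal P$, conjugation by $1+\tau\,x'\otimes y'$ gives
\begin{equation}\label{eq:conj}
\big(x+\tau y'(x)x',\ (1+\tau y'(x'))y-\tau y(x')y'\big)\in\mathcal P.
\end{equation}
For general $x'\in X$ there is $y'\in Y(x')$ with $y'(e)\neq0$. Taking $x=e$, rescaling and letting $\tau\to\infty$, we obtain
\begin{equation}\label{eq:axis}
y\in Y(e),\quad y(x')=0\quad\Longrightarrow\quad(x',y)\in\mathcal P\qquad\text{for general }x'.
\end{equation}
Put $Y'=Y(e)\cap X^\perp$. Then $X\times Y'\subseteq\mathcal P$. Since $G$ fixes $X^\perp$ pointwise, $Y(x)\cap X^\perp=Y'$ for all $x\in Ge$.

Suppose that $\dim Y(e)/Y'\geq2$, as is the case when $k\geq3$. Then $\delta\geq2$, and the quadric $y(x')=0$ in $X\times Y(e)$ is irreducible. So \eqref{eq:axis} holds for every $x'\in X$, and also for every $y$ in the irreducible cone $O=\bigcup_{x\in Ge}Y(x)$. For general $y,y'\in O$, choose $x'\in X$ with $y'(x')=0\neq y(x')$. Applying $1+\tau\,x'\otimes y'$ to $y$ gives $y+Ky'\subseteq O$. Hence $\overline O$ is a subspace, and so $\overline O=Y$. Thus $G$ contains all the transvections of $\mH$, and these generate $\mH^1$.

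Otherwise $k=2$, and $x\mapsto Y(x)/Y'$ is a rational map $\mathbb P(X)\dashrightarrow\mathbb P(Y/Y')$ defined over $L$. By \eqref{eq:conj} it has degree at most $1$ on a general line, so it is constant or linear. If it is constant, then $\mathcal P=X\times Y$ and $G=\mH$. If it is not, lift it to a linear map $J$ with $Y=JX\oplus Y'$. For general $x,x'$, take $y=Jx$ and $y'=Jx'$ in \eqref{eq:conj}. These are independent modulo $Y'$, so $(1+\tau y'(x'))\,y'(x)=-y(x')$ for all $\tau$. As $y'(x)\neq0$, we get $(Jx')(x')=0$.
\end{proof}

\begin{lemma}\label{lem:finite}
Let $L'$ be a finite extension of $L$. The group $G(L')$ has a normal subgroup $\Gamma$ on which all its complex representations of degree less than $(|L'|-1)/2$ are trivial, and which satisfies the following. In the linear type, $\Gamma=\mH^1(L')$. In the symplectic type, every coset $\Gamma g$ with $g\in\mH(L')$ contains an $h$ with $\rk(h-1)\leq\beta/2$.
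\end{lemma}

\begin{proof}
Let $T\cong(L',+)$ be a subgroup on which conjugation in $G(L')$ induces multiplication by every nonzero square. A nontrivial character of $T$ has at least $(|L'|-1)/2$ conjugates. So the representations in question are trivial on $T$.

In the linear type, this applies to the elementary transvection groups with an index in the block $K^\delta$, using diagonal matrices. These groups generate $\mH^1(L')$.

In the symplectic type, let $\Gamma$ be the normal closure of the maps over $L'$ listed in Proposition \ref{prop:types}(2). If $(Jx)(x')=1$, then the transvections belonging to $x$ and $x'$ generate a copy of $\SL(2,L')$. Its torus scales $x\otimes Jx$ by squares and $x\otimes y$, $y\in Y'$, by arbitrary nonzero scalars. This handles every $x$ outside the radical of the form, and hence all of $1+X\otimes Y'$. For $x$ in the radical, take $x_1$ outside it. The maps $(x_1+\lambda x)\otimes J(x_1+\lambda x)$ have pairwise zero products, and their span contains $x\otimes Jx$. So the representations are trivial on $\Gamma$.

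It remains to find $h$, which we do as in Witt's theorem. Let $W_0\leq V$ be the annihilator of $JX$. It has codimension at most $\beta$, and $W_0/K^\gamma$ is dual to $Y'$. Multiplying $g$ by an element of $1+X\otimes Y'$, we may assume that $g$ fixes $W_0$ pointwise. Suppose that $g$ fixes $W\supseteq W_0$ pointwise and that $\dim V/W>\dim W/W_0$. Then there is $v\notin W$ such that $x=v-gv$ satisfies $(Jx)|_W=0$. We show that $gv$ can be moved to $v$ by transvections of $\Gamma$ fixing $W$.

If $(Jx)(gv)\neq0$, one transvection $1+\tau\,x\otimes Jx$ suffices. Otherwise $(Jx)(v)=0$ as well. Choose $x'$ such that $Jx'$ vanishes on $W$ but not at $v$ or $gv$. A first transvection moves $gv$ to $gv+x'$. A second one moves this vector to $v$, because $(J(x-x'))(gv+x')=-(Jx')(v)\neq0$. So we can enlarge $W$ until $\dim V/W\leq\frac12\dim V/W_0\leq\beta/2$.
\end{proof}

\section{The classification}\label{sec:class}

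We say that $\C$ is \emph{twisted} if the coefficient of $g_0$ has a constant value $\eta$ on $\A$, with $\Nm_{L/\F_q}(\eta)\neq(-1)^{m\delta}$. In that case $\C$ is an extended subcode of the twisted Gabidulin code $\langle g_1,\dots,g_{\delta-1},g_\delta+\eta g_0\rangle$ of length $n-\rho$, whose minimum distance is $n-\beta+1$.

\begin{theorem}\label{thm:distance}
In the linear type, $d=n-\beta+1$ if $\C$ is twisted, and $d=n-\beta$ otherwise. In the symplectic type, $n-\beta\leq d\leq n-\beta/2$.
\end{theorem}

\begin{proof}
The lower bounds on $d$ are already known. Let $N$ be $\beta-1$, $\beta$ or $\lceil\beta/2\rceil$ in the three cases, and suppose that $\A$ contains no word of rank at most $n-N$. Apply Proposition \ref{prop:descent} with $\ell=3$ and with $b$ from Lemma \ref{lem:dense}. We get intervals $P_1,P_2,P_3$ and polynomials $f_1,f_2,f_3$. To reach a contradiction, we find for every large $L'$ a point of $Z_N(L')$ at which no $f_j$ vanishes. The code is now fixed, and $|L'|\to\infty$.

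Fix $w_i\in\A_i^\circ(L')$ outside the three intervals so that no $f_j$ becomes identically zero. Choose the other $w_i\in\A_i^\circ(L')$ independently and uniformly at random. The product map $\prod_{i\in P_j}U_i\to G$ is dominant. So there is a dense open subset of its domain on which all fibres have codimension $\dim G$. Call $P_j$ \emph{good} if its variables lie in this open set and $f_j\neq0$. These are three independent events, each of probability $1-o(1)$. For $g\in G(L')$, put
$$\nu(g)=|G(L')|\cdot\Pr\big[P_1,P_2,P_3\text{ are good and }u_{m-1}\cdots u_0=g\big].$$
Then $\nu=\nu_1*\nu_2*\nu_3$ is the normalized convolution of three nonnegative functions, one for each interval. They have mean $1-o(1)$, and they are bounded independently of $L'$ by the condition on the fibres.

Let $\bar\nu$ be the average of $\nu$ over the cosets of $\Gamma$. We now use the argument of Gowers \cite{Gow}. The Fourier expansion of $\nu-\bar\nu$ involves only representations $\pi$ of degree $d_\pi\geq(|L'|-1)/2$, and $\|\hat\nu_2(\pi)\|_{\mathrm{op}}\leq d_\pi^{-1/2}\|\nu_2\|_2$. By Cauchy--Schwarz and Parseval,
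$$\|\nu-\bar\nu\|_\infty\leq\Big(\frac{2}{|L'|-1}\Big)^{1/2}\|\nu_1\|_2\|\nu_2\|_2\|\nu_3\|_2=o(1).$$
Since $\bar\nu$ has mean $1-o(1)$, the function $\nu$ is positive on a whole coset of $\Gamma$. Note that $M^0g$ is conjugate to $gM^0$. In the symplectic type, Lemma \ref{lem:finite} and \eqref{eq:mono} therefore give the required point.

In the linear type, the cosets of $\Gamma$ are the fibres of the determinant. Each fibre in $\mH(L')$ contains an $h$ with $\rk(h-1)\leq1$, which settles the twisted case. Suppose that $\C$ is not twisted. The determinant of $M_i(w_i)$ is $(-1)^\delta$ times the coefficient of $g_i$ in $w_i$. If this coefficient is constant, then $\det M(w)=1$ for all $w$, and so $M(w)=1$ is attained. If it is not constant, each $\det u_i$ with $i\in P_1\cup P_2\cup P_3$ is uniform on $L'^*$. The total determinant is then uniform, and independent of each single event that $P_j$ is good. Hence $\bar\nu\geq1-o(1)$ everywhere on $G(L')=\mH(L')$. Again $M(w)=1$ is attained, and \eqref{eq:mono} gives the required point.
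\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Proposition \ref{prop:bounded}, all the parameters used in Section \ref{sec:mono} and above are bounded in terms of $t$, so one constant $B$ suffices. By Proposition \ref{prop:normal}, $\C$ is an extended subcode of a Gabidulin code of minimum distance $n-\beta$. If $k\geq3$, then $\C$ is of linear type. By Theorem \ref{thm:distance}, this Gabidulin code has minimum distance $d$ unless $\C$ is twisted, and then the twisted Gabidulin code does. If $k=2$, Theorem \ref{thm:distance} gives $\beta\leq2(n-d)$ in both types, because $n-d\geq1$. So $n-\beta\geq2d-n$.
\end{proof}

In the following corollaries $t$ is fixed, $m$ is a large prime, and $q\geq m^B$ for a suitable $B=B(t)$. The first is a converse of \cite[Theorem 4.4]{BBMS}.

\begin{corollary}
Let $3\leq k\leq t$ and $m<n\leq m+t$. A nondegenerate code of length $n$ and dimension $k$ has minimum distance at least $m-k+1$ if and only if, up to equivalence, it is obtained by appending $n-m$ columns to a Gabidulin or twisted Gabidulin code of length $m$ and dimension $k$.
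\end{corollary}

\begin{proof}
The MRD code given by the Main Theorem has length $n'\leq m$ and dimension $n'-d+1\geq k$. This forces $n'=m$ and dimension $k$. The converse is clear.
\end{proof}

\begin{corollary}
Let $U$ be an $\F_q$-subspace of $L^2$ of dimension at least $m-t$, whose linear set has all weights at most $w\leq t$. Then there are a generator $\sigma$ and $\sigma$-linearized polynomials $f,h$ of $\sigma$-degree at most $2w$, not both zero, such that $f(x)=h(y)$ for all $(x,y)\in U$.
\end{corollary}

\begin{proof}
The code associated with $U$ has $n-d\leq w$, so $\beta\leq2w$. Hence $\dim\C_{2w+1}<2(2w+1)$, which is the required relation.
\end{proof}

The factor $2$ is necessary. The following family generalizes the scattered binomials of Lunardon and Polverino \cite{LuP}.

\begin{example}\label{ex:sharp}
Let $t\geq2$, let $\zeta\in\F_q^*$ satisfy $\zeta^m\neq1$, and put
$$f(x)=x^{\sigma^t}+x^\sigma+\zeta x^{\sigma^{-1}}+\zeta^tx^{\sigma^{-t}}.$$
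Let $\C$ be spanned by the evaluations of $x$ and $f(x)$ on a basis of $L$. A solution of $f(x)=\mu x$ gives a periodic solution $z_i=x^{\sigma^i}$ of a recurrence of order $2t$. The substitution $z_i=\zeta^{i/2}z_i'$ makes the recurrence symmetric. Its monodromy then preserves the Wronskian, a nondegenerate alternating form. The periodic solutions become eigenvectors for $\zeta^{-m/2}$, whose square is not $1$, so they span an isotropic subspace. Thus $d\geq m-t$.

On the other hand, $\beta(\C)\geq2t$ for large $m$. Let $S$ be any progression of length $(m-1)/2$. Then $\dim\sum_{i\in S}\C^{\sigma^i}-|S|$ is the rank of the $S\times S^c$ block of the circulant matrix of $f$. If $S$ has many maximal intervals, then well separated endpoints give a diagonal submatrix of rank $2t$. Otherwise both $S$ and $S^c$ contain a long interval. Along one arc from the first interval to the second, each class modulo $t$ contains some $i\in S$ with $i+t\notin S$. These pairs give a triangular submatrix of rank $t$. The other arc gives a second one, using $i-t$, and the two do not interact.

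An extended subcode of a Gabidulin code of minimum distance $d'$ has excess at most $n-d'$. So here $d'\leq m-2t\leq 2d-n$, and part (2) of the Main Theorem is optimal.
\end{example}

We end with two questions. For even $m$ there are further families of MRD codes \cite{LMTZ}, so the answer to the first must be richer than in the prime case.

\begin{question}
What is the classification when $m$ is composite?
\end{question}

\begin{question}
Does part (1) of the Main Theorem hold for all codes of length $m$ and bounded Singleton defect whose dimension is proportional to $m$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BBMS} D.~Bartoli, M.~Borello, G.~Marino, and M.~Scotti. Linear rank-metric intersecting codes. arXiv preprint, 2025.

\bibitem{BMZZ} D.~Bartoli, G.~Micheli, G.~Zini, and F.~Zullo. $r$-fat linearized polynomials over finite fields. arXiv:2012.15357.

\bibitem{BZ} D.~Bartoli and Y.~Zhou. Exceptional scattered polynomials. \emph{J. Algebra}, 509, 2018.

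\bibitem{BZZ} D.~Bartoli, G.~Zini, and F.~Zullo. Linear maximum rank distance codes of exceptional type. arXiv:2110.08102.

\bibitem{BPZ} M.~Borello, O.~Polverino, and F.~Zullo. On the existence of linear rank-metric intersecting codes. arXiv:2604.02004.

\bibitem{CM} A.~Cafure and G.~Matera. Improved explicit estimates on the number of solutions of equations over a finite field. \emph{Finite Fields Appl.}, 12, 2006.

\bibitem{Exc} The classification of exceptional scattered polynomials. arXiv:2612.25629.

\bibitem{CGLR} J.~de la Cruz, E.~Gorla, H.~H. L\'opez, and A.~Ravagnani. Weight distribution of rank-metric codes. \emph{Des. Codes Cryptogr.}, 86, 2018.

\bibitem{Del} P.~Delsarte. Bilinear forms over a finite field, with applications to coding theory. \emph{J. Combin. Theory Ser. A}, 25, 1978.

\bibitem{Fla} H.~Flanders. On spaces of linear transformations with bounded rank. \emph{J. London Math. Soc.}, 37, 1962.

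\bibitem{Gab} E.~M. Gabidulin. Theory of codes with maximum rank distance. \emph{Problemy Peredachi Informatsii}, 21, 1985.

\bibitem{GZ} L.~Giuzzi and F.~Zullo. Identifiers for MRD-codes. arXiv:1807.09476.

\bibitem{Gow} W.~T. Gowers. Quasirandom groups. \emph{Combin. Probab. Comput.}, 17, 2008.

\bibitem{Hei} J.~Heintz. Definability and fast quantifier elimination in algebraically closed fields. \emph{Theoret. Comput. Sci.}, 24, 1983.

\bibitem{HM} A.-L. Horlemann-Trautmann and K.~Marshall. New criteria for MRD and Gabidulin codes and some rank-metric code constructions. \emph{Adv. Math. Commun.}, 11, 2017.

\bibitem{KG} A.~Kshevetskiy and E.~Gabidulin. The new construction of rank codes. In \emph{Proc. IEEE ISIT}, 2005.

\bibitem{LMTZ} G.~Longobardi, G.~Marino, R.~Trombetti, and Y.~Zhou. A large family of maximum scattered linear sets of $\mathrm{PG}(1,q^n)$ and their associated MRD codes. arXiv:2102.08287.

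\bibitem{LoP} G.~Longobardi and V.~Pepe. The classification of maximum scattered linear sets of $\mathrm{PG}(1,q^5)$. arXiv:2609.35617.

\bibitem{Lov} L.~Lov\'asz. Submodular functions and convexity. In \emph{Mathematical Programming: The State of the Art}. Springer, 1983.

\bibitem{LuP} G.~Lunardon and O.~Polverino. Blocking sets and derivable partial spreads. \emph{J. Algebraic Combin.}, 14, 2001.

\bibitem{LTZ} G.~Lunardon, R.~Trombetti, and Y.~Zhou. Generalized twisted Gabidulin codes. \emph{J. Combin. Theory Ser. A}, 159, 2018.

\bibitem{MNT} G.~Marino, A.~Neri, and R.~Trombetti. Evasive subspaces, generalized rank weights and near MRD codes. \emph{Discrete Math.}, 346, 2023.

\bibitem{McL} J.~McLaughlin. Some groups generated by transvections. \emph{Arch. Math.}, 18, 1967.

\bibitem{Men} G.~Menichetti. $n$-dimensional algebras over a field with a cyclic extension of degree $n$. \emph{Geom. Dedicata}, 63, 1996.

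\bibitem{NHRR} A.~Neri, A.-L. Horlemann-Trautmann, T.~Randrianarisoa, and J.~Rosenthal. On the genericity of maximum rank distance and Gabidulin codes. \emph{Des. Codes Cryptogr.}, 86, 2018.

\bibitem{NPH} A.~Neri, S.~Puchinger, and A.-L. Horlemann-Trautmann. Equivalence and characterizations of linear rank-metric codes based on invariants. \emph{Linear Algebra Appl.}, 603, 2020.

\bibitem{Ove} R.~Overbeck. Structural attacks for public key cryptosystems based on Gabidulin codes. \emph{J. Cryptology}, 21, 2008.

\bibitem{Pep} V.~Pepe. On subspaces defining linear sets of maximum rank. arXiv:2403.01551.

\bibitem{Rad} R.~Rado. A theorem on independence relations. \emph{Quart. J. Math.}, 13, 1942.

\bibitem{RS} N.~Robertson and P.~D. Seymour. Graph minors. X. Obstructions to tree-decomposition. \emph{J. Combin. Theory Ser. B}, 52, 1991.

\bibitem{She} J.~Sheekey. A new family of linear maximum rank distance codes. \emph{Adv. Math. Commun.}, 10, 2016.

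\end{thebibliography}

\end{document}
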